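\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{main}{Theorem}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\Hess}{Hess}
\newcommand{\CP}{\mathbb{C}P^2}
\newcommand{\tG}{\tilde{\Gamma}}

\begin{document}

\title{Support function and the Bialy--Mironov theorem\\ on integrable billiards}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bialy and Mironov proved that if a planar billiard has a polynomial integral, then the singular and inflection points of the curve dual to its boundary lie on two isotropic lines. We give a short direct proof, without Angular billiard. Its only computations are a Taylor expansion in one variable and a triangular $3\times3$ determinant. As a supplement, we deduce the planar algebraic Birkhoff conjecture from the same expansion and Liouville's theorem.
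\end{abstract}

\section{Introduction and Main Results}

\subsection{Motivation}

According to the algebraic Birkhoff conjecture, ellipses are the only smooth billiard tables with a non-trivial first integral polynomial in the velocity. Bolotin \cite{B1} showed that the boundary of such a table is algebraic, and that its complexification is either a conic or a singular curve. Bialy and Mironov \cite{BM1} found a precise restriction on the dual curve, Theorem \ref{BM} below. Starting from it, Glutsyuk \cite{G1} settled the conjecture; see the survey \cite{BM3}. Our aim is a short and self-contained proof of the theorem of Bialy and Mironov.

Let $\gamma$ be a simple closed piecewise $C^2$-smooth plane curve, and let $\Omega$ be its interior. Convexity is not required. A \emph{polynomial integral} is a function $\Phi(q,v)$, $q\in\overline\Omega$, $|v|=1$, which is a polynomial in $v$ with continuous coefficients, is constant along the free motion, and is preserved by reflections in the smooth pieces of $\gamma$.

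Put $n(\varphi)=(\cos\varphi,\sin\varphi)$. To the line $\{\langle q,n(\varphi)\rangle=p\}$ we assign the point $(\cos\varphi:\sin\varphi:p)$ of the plane $\CP$ with coordinates $(x:y:z)$. In the chart $z=1$ this is polar duality in the unit circle. The tangent lines of a smooth piece $\gamma_i$ of $\gamma$ form its \emph{dual curve} $\Gamma_i$. We write
$$
Q=x^2+y^2,\qquad L_1=\{x+iy=0\},\qquad L_2=\{x-iy=0\}.
$$

\begin{main}[Bialy--Mironov \cite{BM1}]\label{BM}
Let the billiard in $\Omega$ have a non-constant polynomial integral. Then for each non-linear smooth piece $\gamma_i$ the dual curve $\Gamma_i$ lies on an irreducible algebraic curve $\tG_i\subset\CP$, and:
\begin{enumerate}
\item[(a)] $\tG_i$ has no singular or inflection points outside $L_1\cup L_2$;
\item[(b)] either all the curves $\tG_i$ have degree $2$, or all of them are singular.
\end{enumerate}
\end{main}

The method also gives a short proof of the following planar case of Glutsyuk's theorem. It is not used for Theorem \ref{BM}.

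\begin{main}[Glutsyuk \cite{G1}]\label{Gl}
Under the assumptions of Theorem \ref{BM} all the curves $\tG_i$ have degree $2$. In particular, if $\gamma$ is smooth, then it is an ellipse.
\end{main}

\subsection{The method and earlier work}

The proof in \cite{BM1} adapts Tabachnikov's method for outer billiards \cite{T}, and its core is an identity for the Hessian of $\tG_i$. To reach this identity one introduces Angular billiard, transfers the integral to it, and extracts a root of the integral. One then expands an involution of the tangent line to third order in an affine chart, recognizes a total derivative among the partial derivatives, and converts the result to homogeneous form. The same computation is made on the sphere and the hyperbolic plane in \cite{BM2}. There the reflection law is written in a homogeneous form close to our equation (\ref{even}), but the authors remark that they could not carry out the expansion in homogeneous coordinates.

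We reach the Hessian identity without any of these steps. The idea is to expand the integral along the \emph{normal direction}, in powers of the distance $\delta$ from a chord to the parallel tangent line, and to use the support function to express $\delta$ through the angle of incidence $\theta$. One sees at once that an integral begins with a power of Lazutkin's quantity $\rho^{1/3}\theta$ \cite{L}, where $\rho$ is the radius of curvature. Since the Hessian is $\rho$ times a cube, this already is the required identity. The B\'ezout count at the end of the proof is that of \cite{BM1}. The fact that one conic piece forces the other curved pieces to be conics is due to Bolotin \cite{B2}. We include a short proof, since (b) needs it when $\gamma$ has several pieces.

Section 2 reduces the problem to a single equation. Section 3 contains the two computations, and Section 4 completes the proof of Theorem \ref{BM}. Theorem \ref{Gl} is proved in Section 5.

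\section{Polynomial integrals}

We begin with a standard reduction due to Bolotin \cite{B1,B2}, and prove it by a dimension count in the spirit of \cite{KM}. Put
$$
M(q,v)=(v_y,\,-v_x,\,q_1v_y-q_2v_x).
$$
If $v=n'(\varphi)$, then $M(q,v)=(\cos\varphi,\sin\varphi,\langle q,n(\varphi)\rangle)$ represents the line through $q$ with direction $v$.

\begin{lemma}\label{form}
If there is a non-constant polynomial integral, then there is one of the form $F(M(q,v))$, where $F(x,y,z)$ is a homogeneous polynomial of even degree $2m$.
\end{lemma}

\begin{proof}
Both $\Phi(q,v)$ and $\Phi(q,-v)$ are integrals. Their sum and their product cannot both be constant, since then the continuous function $\Phi$ would take at most two values. So we may assume that $\Phi$ is even in $v$ and, after multiplying its terms by powers of $|v|^2$, homogeneous of degree $N=2m$.

Fix a disc in $\Omega$. Consider the space of continuous functions on it which are forms of degree $N$ in $v$ and are invariant under $q\mapsto q+tv$. Choose $N+2$ points $q_j$ in the disc, no three collinear. Suppose that a function from this space vanishes at all $(q_j,q_l-q_j)$, $j<l$. Then at each $q_j$ it vanishes in $N+1$ directions, hence in all directions. So at a generic $q$ it vanishes in the $N+2$ directions $q_j-q$, and hence it is zero. Thus the space has dimension at most $\binom{N+2}{2}$, and the functions $F\circ M$ with $\deg F=N$ exhaust it. The forms $F$ representing $\Phi$ on overlapping discs coincide, and $\Omega$ is connected.
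\end{proof}

Fix a non-linear piece $\gamma_i$. Where its curvature is non-zero, we parametrize it by the angle $\varphi$ of the normal. Let $h(\varphi)=\langle\gamma(\varphi),n(\varphi)\rangle$ be the support function. Then $\gamma=hn+h'n'$ and $\gamma'=\rho n'$, where $\rho=h+h''\ne0$ is the signed radius of curvature. The dual curve is given by
$$
X(\varphi)=(\cos\varphi,\ \sin\varphi,\ h(\varphi)).
$$
With $E=(0,0,1)$ we have
\begin{equation}\label{frame}
Q(X)=1,\qquad \det(X,X',E)=1,\qquad \det(X,X',X'')=\rho .
\end{equation}
The line through $\gamma(\varphi)$ with normal $n(\varphi+\theta)$ is represented by the vector $X\cos\theta+X'\sin\theta$, and reflection replaces $\theta$ by $-\theta$. Therefore
\begin{equation}\label{even}
F(X\cos\theta+X'\sin\theta)\quad\mbox{is an even function of }\theta .
\end{equation}
This is the only property of the billiard that we shall use.

Differentiating (\ref{even}) at $\theta=0$ gives $\frac{d}{d\varphi}F(X)=0$. At points of zero curvature the derivative of $X$ with respect to arc length vanishes. So $F(X)$ equals a constant $c_i$ on the whole piece $\gamma_i$. The form $F_i=F-c_iQ^m$ satisfies (\ref{even}) and vanishes on $\Gamma_i$. It is not zero, because the integral is non-constant.

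Some irreducible factor $f\in\mathbb C[x,y,z]$ of $F_i$ vanishes at $X(\varphi)$ for all $\varphi$ in an interval. Write
$$
F_i=f^kg,\qquad f\nmid g,\qquad d=\deg f,\qquad \tG_i=\{f=0\}.
$$
We shall see in Section 4 that $\tG_i$ contains all of $\Gamma_i$. Since $\rho\neq 0$, (\ref{frame}) shows that $d\ge2$, and so $m\ge k$. Shrink the interval so that $g(X)\ne0$ and $\nabla f(X)\ne0$ on it. As $\nabla f$ annihilates $X$ and $X'$, we have $f_z(X)\ne0$. Hence $h$ is analytic there, by the implicit function theorem.

\section{Expansion near the boundary}

\begin{lemma}\label{laz}
Put $a(\varphi)=g(X)f_z(X)^k$. Then
\begin{equation}\label{key}
a^3\rho^k=\mathrm{const}\ne0 .
\end{equation}
\end{lemma}

\begin{proof}
The line with normal $n(\varphi+\theta)$ through $\gamma(\varphi)$ is parallel to the tangent line at $\gamma(\varphi+\theta)$. Namely,
$$
X(\varphi)\cos\theta+X'(\varphi)\sin\theta=X(\varphi+\theta)-\delta E,
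$$
where
$$
\delta=h(\varphi+\theta)-h(\varphi)\cos\theta-h'(\varphi)\sin\theta
=\frac{\rho}{2}\,\theta^2+\frac{\rho'}{6}\,\theta^3+O(\theta^4).
$$
Since $f$ vanishes at $X(\varphi+\theta)$, the value of $F_i=f^kg$ on this line is
$$
(-\delta)^k\bigl(a(\varphi+\theta)+O(\delta)\bigr)
=a\Bigl(-\frac{\rho\,\theta^2}{2}\Bigr)^k
\left[1+\Bigl(\frac{a'}{a}+\frac{k\rho'}{3\rho}\Bigr)\theta+O(\theta^2)\right].
$$
By (\ref{even}) the coefficient of $\theta$ in the square brackets is zero. It is one third of the logarithmic derivative of $a^3\rho^k$.
\end{proof}

\begin{remark}
The lemma says that the integral begins with $\mathrm{const}\cdot(\rho^{1/3}\theta)^{2k}$. For the ellipse with semi-axes $A,B$ one has $F_i=z^2-A^2x^2-B^2y^2$, $k=1$, $a=2h$, and (\ref{key}) is the familiar formula $h^3\rho=A^2B^2$.
\end{remark}

Let $\Hess f$ be the determinant of the matrix of second derivatives of $f$. It is a form of degree $3(d-2)$. The next lemma is classical in substance (cf. \cite{W}).

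\begin{lemma}\label{hess}
Let $X(t)$ be any analytic curve in $\mathbb C^3$ with $f(X)=0$ and $\det(X,X',E)=1$. Then
$$
\Hess f(X)=(d-1)^2f_z(X)^3\,\Delta,\qquad \Delta=\det(X,X',X'').
$$
\end{lemma}

\begin{proof}
Let $B$ be the second differential of $f$ at $X$. Euler's formula gives $\nabla f\cdot X=0$ and $B(X,Y)=(d-1)\nabla f\cdot Y$ for every $Y$. Differentiating $f(X)=0$ twice gives $\nabla f\cdot X'=0$ and $B(X',X')=-\nabla f\cdot X''$. The latter equals $-\Delta f_z$, because $\Delta$ is the last coordinate of $X''$ in the basis $X,X',E$. In this unimodular basis $B$ has the matrix
$$
\begin{pmatrix}
0&0&(d-1)f_z\\
0&-\Delta f_z&*\\
(d-1)f_z&*&*
\end{pmatrix},
$$
whose determinant is as stated.
\end{proof}

Together the two lemmas give the identity of Bialy and Mironov.

\begin{theo}\label{identity}
There is a constant $c\ne0$ such that
\begin{equation}\label{id}
g^3\,(\Hess f)^k=c\,Q^{3(m-k)}\qquad\mbox{on }\tG_i .
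\end{equation}
\end{theo}

\begin{proof}
At $X(\varphi)$ we have $Q=1$ and $\Delta=\rho$. So the left side equals $(d-1)^{2k}a^3\rho^k$, which is a constant $c\ne0$ by Lemma \ref{laz}. Both sides are forms of degree
$$
3(2m-kd)+3k(d-2)=6(m-k).
$$
They agree at infinitely many points of the irreducible curve $\tG_i$, hence on all of it.
\end{proof}

\section{Proof of Theorem \ref{BM}}

By (\ref{id}), neither $g$ nor $\Hess f$ vanishes on $\tG_i\setminus(L_1\cup L_2)$. The curve $\Gamma_i$ is connected, lies in $\{f^kg=0\}$, and avoids $L_1\cup L_2$. Its part on which $f=0$ is non-empty and closed, and it is open because $g\ne0$ there. Hence $\Gamma_i\subset\tG_i$.

\medskip
\noindent\emph{Singular and inflection points.}
At a singular point $X$ of $\tG_i$ we have $B(X,\cdot)=(d-1)\nabla f=0$, so $\Hess f=0$. At a smooth point choose linear coordinates in which the curve is $(1,t,z(t))$ and its tangent line is $\{z=0\}$. This only multiplies the Hessian by a non-zero constant. The function $z(t)$ has a zero of some order $r$, where $2\le r\le d$. By Lemma \ref{hess}, $\Hess f=(d-1)^2f_z^3\,z''(t)$ vanishes along the curve to order exactly $r-2$. In particular it vanishes at the inflection points, where $r\geq3$. This proves (a).

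\medskip
\noindent\emph{A non-singular $\tG_i$ is a conic.}
Suppose that $\tG_i$ is non-singular and $d>2$. By B\'ezout's theorem, $\Hess f$ has $3d(d-2)$ zeros on $\tG_i$, counted with multiplicity. They lie among the at most $2d$ points of $\tG_i\cap(L_1\cup L_2)$, and each has multiplicity $r-2\le d-2$. This gives $3d(d-2)\le2d(d-2)$, which is false.

\medskip
\noindent\emph{If one $\tG_i$ is a conic, then all are.}
Let $d=2$. Then
$$
f(X\cos\theta+X'\sin\theta)=f(X')\sin^2\theta
$$
is even in $\theta$, and it is not identically zero, since $\tG_i$ contains no line. Hence $(F-c_iQ^m)/f$ is a form of degree $2m-2$ which again satisfies (\ref{even}) on our interval. By induction on $m$, the form $F$ is a homogeneous polynomial in $f$ and $Q$. So every $F_j=F-c_jQ^m$ is a product of quadratic forms $\alpha f+\beta Q$. Its component $\tG_j$ is not a line, so it is a conic. This proves (b) and completes the proof of Theorem \ref{BM}. \qed

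\section{Proof of Theorem \ref{Gl}}

We show that the affine curvature of $\gamma_i$ is a bounded algebraic function, and therefore constant. The passage to a leading quasi-homogeneous part in Lemma \ref{inf} follows the idea of the local analysis in \cite{GS,G1,G2}. Liouville's theorem replaces the count of plane curve invariants made in \cite{G1}.

Put $\zeta=e^{i\varphi}$, $w=e^{i\theta}$ and
$$
G(\zeta,p)=F_i(\cos\varphi,\sin\varphi,p)=\sum b_{lj}\,\zeta^lp^j .
$$
This is a polynomial in $\zeta^{\pm1},p$, and $G(-\zeta,-p)=G(\zeta,p)$. The support function $h$ is an algebraic function of $\zeta$, and $d/d\varphi=i\zeta\,d/d\zeta$. By analytic continuation, every branch of $h$ is a $k$-fold root of $G(\zeta,\cdot)$ and satisfies (\ref{key}) with $a=\frac1{k!}\partial_p^kG(\zeta,h)$. It also satisfies (\ref{even}), which now reads
\begin{equation}\label{even2}
G(\zeta w,\ h\cos\theta+h'\sin\theta)\quad\mbox{is invariant under }w\mapsto1/w .
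\end{equation}

\begin{lemma}\label{inf}
Let $h$ be a Puiseux branch at $\zeta=\infty$ for which $\rho$ has leading exponent $-t<0$. Then $t=3$, and $\rho$ contains only odd integer powers of $\zeta$.
\end{lemma}

\begin{proof}
The operator $h\mapsto h+h''$ multiplies $\zeta^\nu$ by $1-\nu^2$, so $t\ne1$. Remove from $h$ its terms $\alpha\zeta+\beta\zeta^{-1}$, and replace $G$ by $G(\zeta,p+\alpha\zeta+\beta\zeta^{-1})$. This complex shift of the origin preserves $\rho$, $a$ and all the properties listed above. Now $h\sim c\zeta^{-t}$ with $c\neq0$.

Let $D=\max\{l-tj: b_{lj}\ne0\}$, and let $j_0\le\dots\le j_1$ be the values of $j$ at which the maximum is attained. By the Newton polygon rule, $j_1$ is the number of roots $p=O(\zeta^{-t})$ of $G(\zeta,\cdot)$, counted with multiplicity. So $j_1\ge k$. Further,
$$
ah^k=\sum\tbinom jk\, b_{lj}\,\zeta^lh^j=O(\zeta^D),
$$
while by (\ref{key}) the leading exponent of $ah^k$ is $kt/3-kt$. So $-D\le2kt/3$.

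Divide (\ref{even2}) by $\zeta^D$ and let $\zeta\to\infty$. We find that
$$
W(w)=\sum_{l-tj=D}b_{lj}\,c^j\,w^{D+tj}\Bigl(\frac{1-t}2\,w+\frac{1+t}2\,w^{-1}\Bigr)^j
$$
satisfies $W(w)=W(1/w)$. The exponents in the $j$-th summand run from $D+(t-1)j$ to $D+(t+1)j$. Thus the highest exponent of $W$ is $D+(t+1)j_1$. The lowest is $D+(t-1)j_*$, where $j_*=j_1$ if $t<1$, and $j_*=j_0$ if $t>1$. These two exponents are opposite, whence
$$
(t+1)j_1+(t-1)j_*=-2D\le\tfrac43\,kt .
$$
For $t<1$ the left side is $2tj_1\ge2kt$, which is impossible. So $t>1$, and the inequality gives $j_1<2k$. The series $-h(e^{i\pi}\zeta)$ is also a $k$-fold root of $G(\zeta,\cdot)$ of order $\zeta^{-t}$, so it must coincide with $h$. This means that all exponents of $h$, and hence of $\rho$, are odd integers.

It remains to exclude $t>3$. In that case the highest exponents of different summands differ by more than $2$, and so do the lowest ones. If $\pm N$ are the extreme exponents of $W$, then only the summand $j_1$ contributes to $w^N,w^{N-2}$, and only the summand $j_0$ contributes to $w^{-N},w^{2-N}$. Comparing the ratios of these coefficients gives
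$$
j_1\,\frac{1+t}{1-t}=j_0\,\frac{1-t}{1+t}.
$$
This is impossible, since $j_1\ge j_0$ and $j_1>0$.
\end{proof}

Now put
$$
u=\rho^{-1/3},\qquad \mu=u^3(u+u''),\qquad \frac{d}{ds}=u^2\frac{d}{d\varphi}.
$$
Here $s$ is the affine arc length and $\mu$ is the affine curvature. Indeed, $\gamma'=\rho n'$ gives
\begin{equation}\label{ode}
\gamma_s=n'/u,\qquad \gamma_{ss}=-un-u'n',\qquad \gamma_{sss}=-\mu\gamma_s .
\end{equation}
The function $\mu$ is algebraic in $\zeta$. We check that each of its branches is bounded near each point of the Riemann sphere.

\medskip
\noindent\emph{Points $\zeta_0=e^{i\varphi_0}\ne0,\infty$.}
If $h$ is holomorphic at $\varphi_0$, then so are $a$ and $\rho$. By (\ref{key}), $\rho(\varphi_0)\ne0$, and so $\mu$ is holomorphic.

If $h$ is bounded but not holomorphic, then the line $\{\varphi=\varphi_0\}$ is tangent to $\tG_i$ at $X(\varphi_0)\notin L_1\cup L_2$. By Theorem \ref{BM}(a) this is a simple tangency at a smooth point, so $h-h(\varphi_0)\sim c(\varphi-\varphi_0)^r$ with $r=1/2$. If $h$ is unbounded, then $h\sim c(\varphi-\varphi_0)^r$ with $r<0$. In both cases $\rho$ has leading exponent $r-2$, and $u$ has leading exponent $(2-r)/3\ge1/2$. So $u^4$ and $u^3u''$ are bounded.

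\medskip
\noindent\emph{The points $\zeta=\infty$ and $\zeta=0$.}
The substitution $\varphi\mapsto-\varphi$ exchanges them, so it suffices to consider $\zeta=\infty$. If $\rho$ does not tend to zero, then $u$ and $u''$ are bounded. Otherwise Lemma \ref{inf} gives
$$
u=u_1\zeta+u_{-1}\zeta^{-1}+u_{-3}\zeta^{-3}+\cdots .
$$
Then $u+u''=O(\zeta^{-3})$, and again $\mu$ is bounded.

\medskip
The symmetric functions of the branches of $\mu$ are therefore bounded rational functions, so $\mu$ is constant. By (\ref{ode}) our arc lies on an ellipse, a parabola or a hyperbola, according to the sign of $\mu$. Hence $\tG_i$ has degree $2$.

Finally, all points of $\gamma_i$ of non-zero curvature lie on the conic dual to $\tG_i$. The curvature of a conic never vanishes, so by continuity these points fill $\gamma_i$. In particular, a smooth closed $\gamma$ is an ellipse. \qed

\end{document}
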